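\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\y}{|y|^a}
\newcommand{\ee}{\mathrm e}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Singular strata in the fractional obstacle problem]{$C^{1,1}$ regularity of the singular strata in the obstacle problem for the fractional Laplacian}
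\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the obstacle problem for $(-\Delta)^s$ with a $C^{k,\gamma}$ obstacle, the free boundary points of frequency $2m\le k$ are known to lie on $C^{1,\log}$ manifolds. We remove the logarithm. For $s\le\frac12$ and $2m<k$, the blow-up is a Lipschitz function of the point, and every stratum is locally contained in a $C^{1,1}$ manifold. For $2m=k$ the classes are $C^{0,\gamma}$ and $C^{1,\gamma}$, and both are optimal. For $s>\frac12$ the same holds when $m=1$, on the top stratum for every $m$, and more generally under a condition on the zero set of the blow-up.

For the zero obstacle and $s\le \frac12$, we also cover the entire free boundary, at all frequencies and with no exceptional set, by countably many $C^{1,\alpha}$ manifolds. The main tool is a three-ball inequality for the difference of two solutions.
\end{abstract}
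\maketitle

\section{Introduction}

\subsection{The obstacle problem and its extension}
Let $n\ge2$, $s\in(0,1)$ and $\vf\in C^{k,\gamma}(\R^n)$, with $k\ge2$ and $\gamma\in(0,1)$. We are interested in the free boundary of solutions of
\[
\min\{(-\Delta)^su,\,u-\vf\}=0\quad\text{in }\R^n .
\]
Write $X=(x,y)\in\R^n\times\R$, $a=1-2s$ and $L_a=\dv(\y\nabla\,\cdot\,)$. We identify $\R^n$ with $\{y=0\}$ and set $B'_\rho=B_\rho\cap\R^n$. All functions of $X$ are even in $y$, and all Lebesgue and Sobolev spaces in $X$ carry the weight $\y$. The extension of \cite{CS07} turns $u$ into an $H^1$ solution of
\begin{equation}\label{prob}
u\ge\vf\ \text{ on }B_1',\qquad \mu:=-L_au\ge0\ \text{ in }B_1,\qquad
\operatorname{supp}\mu\subset\Lambda(u):=\{x\in B_1':u(x,0)=\vf(x)\}.
\end{equation}
The free boundary $\Gamma(u)$ is the boundary of $\Lambda(u)$ in $B_1'$. For $s=\frac12$ this is the Signorini problem.

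\subsection{Reduction to zero obstacle}
Every polynomial $q(x)$ has a unique even $L_a$-harmonic polynomial extension $\widetilde q(X)$, and the extension preserves homogeneity \cite[Lemma 5.2]{GR19}. For $x_0\in\Gamma(u)$, let $q^{x_0}$ be the Taylor polynomial of degree $k$ of $\vf(x_0+\cdot)$ at $0$, and put
\[
R^{x_0}(x):=\vf(x_0+x)-q^{x_0}(x),\qquad u^{x_0}(X):=u(x_0+X)-\widetilde q^{\,x_0}(X)-R^{x_0}(x).
\]
Then $u^{x_0}=(u-\vf)(x_0+\cdot)$ on $\{y=0\}$, and
\begin{equation}\label{eqv}
-L_au^{x_0}=\mu(x_0+\cdot)+\dv(\y\nabla R^{x_0}),\qquad |D^iR^{x_0}(x)|\le C|x|^{k+\gamma-i}\quad(i=0,1,2).
\end{equation}
For $2\le 2m\le k$, the set $\Gamma_{2m}(u)$ of \emph{singular points} of frequency $2m$ consists of those $x_0\in\Gamma(u)$ at which
\begin{equation}\label{blow}
\rho^{-2m}u^{x_0}(\rho\,\cdot)\to p_{x_0}\quad\text{as }\rho\to0,
\end{equation}
where $p_{x_0}\ne0$ is a $2m$-homogeneous $L_a$-harmonic polynomial, nonnegative on $\{y=0\}$. The \emph{spine} of a homogeneous function $U$ is $T(U):=\{e\in\R^n:\partial_eU\equiv0\}$. The strata are
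\[
\Gamma_{2m}^j(u):=\{x_0\in\Gamma_{2m}(u):\dim T(p_{x_0})=j\},\qquad j=0,\dots,n-1 .
\]

\subsection{State of the art}
The points of frequency $1+s$ form a $C^{1,\alpha}$ hypersurface \cite{ACS08,CSS08}. Garofalo and Petrosyan \cite{GP09} ($s=\frac12$) and Garofalo and Ros-Oton \cite{GR19} covered $\Gamma_{2m}^j(u)$ by $j$-dimensional $C^1$ manifolds. For $s=\frac12$, Colombo, Spolaor and Velichkov \cite{CSV20} obtained $C^{1,\log}$ manifolds from a logarithmic epiperimetric inequality, and Savin and Yu \cite{SY23} improved the power of the logarithm. Carducci \cite[Theorem 1.5]{Car23} proved $C^{1,\log}$ regularity for every $s$ and every $C^{k,\gamma}$ obstacle.

Better regularity is known after discarding points. For analytic obstacles, Fern\'andez-Real and Jhaveri \cite{FJ21} cover $\Gamma_2^j(u)$ and $\Gamma_{2m}^{n-1}(u)$ by $C^2$ manifolds outside a subset of lower dimension. When $s>\frac12$, they also cover the whole top stratum by $C^{1,\alpha}$ manifolds, for some $\alpha>0$. Their approach follows Figalli and Serra \cite{FiS19}. In these works, regularity comes from a rate in \eqref{blow}, and the discarded set contains the anomalous points, where the rate is slow. In the classical obstacle problem there are anomalous points with no power rate at all \cite{FiS19}.

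For $\vf\equiv0$, the whole free boundary is $(n-1)$-rectifiable, by Focardi and Spadaro \cite{FoS18}. For $s=\frac12$, Franceschini and Serra \cite{FrS24} cover it by countably many $C^{1,1}$ hypersurfaces outside a set of dimension at most $n-2$. The points of frequency $2m+2s$ lie on $C^{1,\alpha}$ manifolds \cite{SY23,CC24}. For the remaining frequencies, we know of no covering that includes every point.

\subsection{Main results}
Our first theorem needs no rate of convergence and discards no points. When $s>\frac12$ we use the following condition on $x_0\in\Gamma_{2m}(u)$:
\begin{equation}\tag{H}\label{H}
\text{there is a linear hyperplane $\Pi\subset\R^n$ such that}\quad \dim\big(\{p_{x_0}(\cdot,0)=0\}\setminus\Pi\big)\le n-2 .
\end{equation}

\begin{theorem}[Regularity of the singular set]\label{thm1}
Let $u$ solve \eqref{prob}, let $2m\le k$ and $x_0\in\Gamma_{2m}(u)$. Assume that $s\le\frac12$, or that $s>\frac12$ and \eqref{H} holds. Set
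\[
\alpha:=\gamma\ \text{ if }2m=k,\qquad \alpha:=1\ \text{ if }2m<k .
\]
Then there are $\rho,C>0$ such that:
\begin{enumerate}
\item $\|p_{x_1}-p_{x_2}\|_{L^\infty(B_1)}\le C|x_1-x_2|^\alpha$ for all $x_1,x_2\in\Gamma_{2m}(u)\cap B'_\rho(x_0)$;
\item $\Gamma_{2m}(u)\cap B'_\rho(x_0)$ is contained in a single $C^{1,\alpha}$ manifold of dimension $\dim T(p_{x_0})$.
\end{enumerate}
\end{theorem}

If $m=1$ or $\dim T(p_{x_0})=n-1$, the zero set of $p_{x_0}(\cdot,0)$ is a proper linear subspace, so \eqref{H} holds. The stratum $\Gamma^0_{2m}(u)$ is discrete by \cite[Theorem 1.5]{Car23}. This gives:

\begin{corollary}\label{cor}
Let $2m\le k$ and let $\alpha$ be as above. Then $\Gamma^j_{2m}(u)$ is locally contained in a $j$-dimensional $C^{1,\alpha}$ manifold in each of the following cases: $s\le\frac12$; $m=1$; $j\in\{0,n-1\}$. When $n=2$, this covers all $s$, $m$ and $j$.
\end{corollary}

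\begin{proposition}[Optimality]\label{sharp}
For all $s,m,k,\gamma$ with $2m\le k$, the exponent $\alpha$ in Theorem \ref{thm1}(1) cannot be increased. If $2m=k$, the exponent in Theorem \ref{thm1}(2) cannot be increased on any stratum $j\ge1$.
\end{proposition}

The method also applies where blow-ups are neither classified nor known to be unique. For $\vf\equiv0$, let $\lambda_x$ be the frequency at $x\in\Gamma(u)$. Let $\Sigma^j(u)$ be the set of $x\in\Gamma(u)$ at which \emph{at least one} blow-up $U$ has $\dim T(U)\le j$. A homogeneous solution independent of $x$ has degree $0$ or $2s$, so $\Sigma^{n-1}(u)=\Gamma(u)$.

\begin{theorem}[Structure of the whole free boundary]\label{thm2}
Let $s\le\frac12$ and let $u$ solve \eqref{prob} with $\vf\equiv0$. For every $\bar\lambda>0$ there is $\alpha=\alpha(n,s,\bar\lambda)>0$ such that, for $j=0,\dots,n-1$, the set $\{x\in\Sigma^j(u):\lambda_x\le\bar\lambda\}$ is contained in a countable union of $j$-dimensional $C^{1,\alpha}$ manifolds.

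In particular, every compact subset of $\Gamma(u)$ is contained in countably many $C^{1,\alpha}$ hypersurfaces of $\R^n$, for some $\alpha>0$.
\end{theorem}

One would like Corollary \ref{cor} for all $s,m,j$, and we do not reach this. The case left open is $s>\frac12$, $m\ge2$, $1\le j\le n-2$, at points where \eqref{H} fails; an example is $p_{x_0}(x,0)=x_1^2x_2^2$ in $\R^3$. There we do not improve on \cite{Car23}. We also do not claim that $C^{1,1}$ is optimal for the manifolds when $2m<k$.

To explain the proofs, let $\vf\equiv0$. Rather than comparing $u$ with its blow-up, we compare it with a translate. If $x_1$ and $x_2$ have frequency at least $\ell\in\mathbb N$, then $w=u(x_2+\cdot)-u(x_1+\cdot)$ vanishes to order $\ell$ at the origin, has size $O(|x_1-x_2|)$ at unit scale, and satisfies $wL_aw\ge0$. We show that, in the situations above, these facts force $w$ to have size $O(|x_1-x_2|\rho^\ell)$ in every ball $B_\rho$. The reason is that the Neumann and Dirichlet spectra of the half-sphere interlace.

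The inequality $wL_aw\ge0$ is standard; see for instance \cite{GP09,FrS24}. Comparison of eigenvalues was used by Carducci and Colombo \cite{CC24} to exclude homogeneous solutions with frequency in $(d+2s,d+1)$, and Section \ref{s:res} can be seen as a version of that argument for complex homogeneities. Carleman inequalities of a different kind were introduced in the thin obstacle problem by Koch, R\"uland and Shi \cite{KRS16}. The passage from a positive real resolvent to stability under all feedbacks of one sign is modelled on the frequency criteria of Popov, Kalman and Yakubovich in control theory.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{s:pre} collects known facts and introduces the sign condition.
\item Section \ref{s:res} proves the positivity of the resolvent on the sphere.
\item Section \ref{s:three} deduces the three-ball inequalities.
\item Section \ref{s:sing} proves Theorem \ref{thm1} and Proposition \ref{sharp}.
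\item Section \ref{s:all} proves Theorem \ref{thm2}.
\end{itemize}

\section{Preliminaries}\label{s:pre}
We use the averaged norms
\[
\|w\|_\rho:=\Big(\rho^{-(n+1+a)}\int_{B_\rho}|w|^2\y\,dX\Big)^{1/2}.
\]

\subsection{Known facts}
\begin{enumerate}
\item[(K1)] \cite{Sil07,CSS08} The functions $u$ and $\nabla_xu$ are continuous.
\item[(K2)] \cite{GR19}, \cite[Sections 2 and 8]{Car23} The convergence \eqref{blow} is locally uniform, together with first derivatives in $x$. The map $x_0\mapsto p_{x_0}$ is continuous on $\Gamma_{2m}(u)$. On $\overline{B_1'}$, the convergence \eqref{blow} is uniform for $x_0$ in compact subsets of $\Gamma_{2m}(u)$.
\item[(K3)] \cite{ACS08,CSS08} Let $\vf\equiv0$. The frequency $N(\rho,u)=\rho\int_{B_\rho}|\nabla u|^2\y/\int_{\partial B_\rho}u^2\y$ is nondecreasing, and it is constant only for homogeneous solutions. For $x\in\Gamma(u)$ we have $\lambda_x:=N(0^+,u(x+\cdot))\ge1+s$ and, for every $\eta>0$ and small $\rho$,
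\[
c\rho^{\lambda_x+\eta}\le\|u(x+\cdot)\|_\rho\le C\rho^{\lambda_x}.
\]
The blow-ups at $x$ are the subsequential limits of $u(x+\rho\,\cdot)/\|u(x+\cdot)\|_\rho$. They are nonzero $\lambda_x$-homogeneous solutions. If $s=\frac12$, families of solutions bounded in $L^2$ are locally precompact in $C^1$ on $\{y\ge0\}$.
\end{enumerate}
We also use Whitney's extension theorem in the classes $C^{d,\alpha}$, $0<\alpha\le1$ \cite[Chapter VI]{Ste70}.

\subsection{The sign condition}
Let $F$ be a vector field and $f$ a function, both in $L^2(B_{\rho_0})$. We say that $w\in H^1(B_{\rho_0})$ satisfies the \emph{sign condition with data $(F,f)$} if its \emph{reaction}
\[
\nu:=-L_aw-\dv(\y F)-\y f
\]
is supported in $\{y=0\}$ and $\langle\nu,\eta w\rangle\le0$ for all $0\le\eta\in C_c^\infty(B_{\rho_0})$. Put $[F,f]_\rho:=\rho\|F\|_\rho+\rho^2\|f\|_\rho$. Taking for $\eta$ the square of a cut-off gives Caccioppoli's inequality
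\begin{equation}\label{cacc}
\rho\|\nabla w\|_\rho\le C\big(\|w\|_{2\rho}+[F,f]_{2\rho}\big).
\end{equation}
By lower semicontinuity of $\int\eta|\nabla w|^2\y$, the sign condition is preserved when $w$ converges weakly in $H^1_{loc}$ and the data converge in $L^2$.

\begin{lemma}\label{sign}
Let $v=u^{x_1}$, $R=R^{x_1}$ and $h,e\in\R^n$. Wherever they are defined:
\begin{enumerate}
\item $v(\cdot+h)-v$ satisfies the sign condition with data $(\nabla R(\cdot+h)-\nabla R,0)$ and reaction $\mu(x_1+h+\cdot)-\mu(x_1+\cdot)$;
\item $\partial_ev$ satisfies it with data $(\nabla\partial_eR,0)$ and reaction $\partial_e\mu(x_1+\cdot)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation in (1) follows from \eqref{eqv}. On $\{y=0\}$ the function $v$ is nonnegative, and it vanishes on the support of $\mu(x_1+\cdot)$. Hence
\[
(v(\cdot+h)-v)\,\nu=-v\,\mu(x_1+h+\cdot)-v(\cdot+h)\,\mu(x_1+\cdot)\le0 .
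\]
For (2), take $h=te$, divide by $t$ and let $t\to0$. The quotients are bounded in $H^1_{loc}$ by (K1) and \eqref{cacc}.
\end{proof}

\begin{lemma}\label{secant}
Let $\ell\ge1$, $\alpha\in(0,1]$, $\rho_0\le1$, $v=u^{x_1}$, and $h=re$ with $|e|=1$. Suppose that $|\nabla_xv|\le C_0$ and $|D^2R^{x_1}(x)|\le C_0|x|^{\ell+\alpha-2}$ in $B_{2\rho_0}$, and that
\[
\|v(\cdot+h)-v\|_\rho\le C_0r^\alpha\rho^\ell\qquad\text{for }r\le\rho\le\rho_0 .
\]
Then $\|\partial_ev\|_r\le Cr^{\ell-1+\alpha}$ if $r\le c\rho_0$, with $c,C$ depending only on $n,s,\ell,C_0,\rho_0$.
\end{lemma}
\begin{proof}
Put $W=\partial_ev$. We have $rW-(v(\cdot+h)-v)=\int_0^r(W-W(\cdot+te))\,dt$. For $r\le\rho\le\rho_0/4$, Lemma \ref{sign} and \eqref{cacc} give
\[
\|W\|_\rho\le C_0r^{\alpha-1}\rho^\ell+Cr\|\nabla W\|_{2\rho}\le Cr^{\alpha-1}\rho^\ell+C\frac r\rho\|W\|_{4\rho},
\]
where we used $r\rho^{\alpha-2}\le r^{\alpha-1}$. Thus $Y:=\sup_{Mr\le\rho\le\rho_0}\rho^{-\ell}\|W\|_\rho$ satisfies $Y\le Cr^{\alpha-1}+C4^\ell Y/M$. Fixing $M$ large, we get $Y\le Cr^{\alpha-1}$. Finally, $\|W\|_r\le C\|W\|_{Mr}$.
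\end{proof}

\subsection{The operator on the sphere}
Let $\V$ be the space of even functions in $H^1(\partial B_1)$, complexified when needed, and let $|\cdot|$ be the norm of $L^2(\partial B_1)$. Let $A:\V\to\V^*$ be the operator of the form $\int_{\partial B_1}|\nabla_\theta\omega|^2\y$. Set
\[
\tau(z):=z(z+n-2s).
\]
The eigenvalues of $A$ are $\tau(d)$, $d=0,1,2,\dots$, and the eigenspace $E_d$ consists of the extensions $\widetilde q$ of the $d$-homogeneous polynomials $q(x)$ \cite[Section 2.4]{Car23}. We write $g_d$ for the component of $g\in\V^*$ in $E_d$, so that $\|g\|_{\V^*}^2=\sum_d|g_d|^2/(1+\tau(d))$. For real $z$, let
\[
Q_z(\omega):=\sum_d(\tau(d)-\tau(z))|\omega_d|^2 .
\]
For a closed subset $K$ of the equator $\Sp^{n-1}=\partial B_1\cap\{y=0\}$, let $\NN(K)$ be the space of $\nu\in\V^*$ supported in $K$. For $g\in\V^*$, define
\[
G_g(z):=\sum_d\frac{|g_d|^2}{\tau(d)-\tau(z)} .
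\]

Fix an integer $\ell\ge1$ and put $b:=2\ell+n-2s>0$, so that $\tau(\ell+i\xi)=\tau(\ell)-\xi^2+ib\xi$. If $\xi\ne0$ and $(A-\tau(\ell+i\xi))\omega=g$, then
\begin{equation}\label{reim}
\GG_\xi(g):=\re G_g(\ell+i\xi)=\xi^2|\omega|^2+Q_\ell(\omega),\qquad \im G_g(\ell+i\xi)=b\xi|\omega|^2 .
\end{equation}
Explicitly, $\GG_\xi(g)=\sum_dc_d(\xi)|g_d|^2$, where
\[
c_d(\xi)=\frac{\tau(d)-\tau(\ell)+\xi^2}{(\tau(d)-\tau(\ell)+\xi^2)^2+b^2\xi^2}\quad(d\ne\ell),\qquad c_\ell(\xi)=\frac1{\xi^2+b^2}.
\]
All these coefficients are continuous at $\xi=0$, and this defines $\GG_0$. For $\xi$ in a bounded set,
\begin{equation}\label{coef}
|c_d(\xi)|\le\frac C{1+\tau(d)}\ \text{ for all }d,\qquad c_d(\xi)\ge\frac c{1+\tau(d)}\ \text{ for }d\ge\ell .
\end{equation}

\section{Positivity of the resolvent}\label{s:res}
In this section we treat two situations together:
\[
s\le\tfrac12,\quad\Pi=\R^n,\quad\sigma=2s;\qquad\text{or}\qquad s>\tfrac12,\quad\Pi\subset\R^n\text{ a linear hyperplane},\quad\sigma=2s-1 .
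\]
In both, $0<\sigma\le1$, and $\sigma=1$ only for $s=\frac12$. We abbreviate $\NN(\Pi):=\NN(\Pi\cap\Sp^{n-1})$. Parity always refers to the map $x\mapsto-x$; the space $E_d$ has the parity of $d$.

\subsection{Interlacing}
\begin{lemma}\label{dir}
There are linearly independent spaces $\DD_d\subset\V$, $d\ge0$, with the parity of $d$ and with $\dim\DD_d=\dim E_d$, whose elements vanish on $\Pi$ and are annihilated by $\NN(\Pi)$. On $\DD_0\oplus\dots\oplus\DD_d$ the form $Q_z$ is nonpositive for $z=d+\sigma$, and negative definite for $z>d+\sigma$.
\end{lemma}
\begin{proof}
Let $x'$ be the projection of $X$ on $\Pi$, and let $\varrho=\dist(X,\Pi)$. On functions of $(x',\varrho)$,
\[
|y|^{-a}L_a=\Delta_{x'}+\partial_\varrho^2+\frac{1-\sigma}\varrho\,\partial_\varrho .
\]
For a $d$-homogeneous polynomial $q(x')$, set
\[
\widehat q:=\sum_{i\ge0}\kappa_i\varrho^{\sigma+2i}\Delta^iq,\qquad \kappa_0=1,\quad \kappa_i=-\frac{\kappa_{i-1}}{2i(2i+\sigma)} .
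\]
This function is $(d+\sigma)$-homogeneous and $L_a$-harmonic off $\Pi$. Let $\DD_d$ be spanned by the restrictions to $\partial B_1$ of the functions $\widehat q$ and of the polynomials in $E_d$ that vanish on $\Pi$. Restriction to $\Pi$ maps $E_d$ onto the space of all such $q$, so $\dim\DD_d=\dim E_d$.

Let $\V_0$ be the closure in $\V$ of the functions that vanish near $\Pi$. It is annihilated by $\NN(\Pi)$. Elements of $\DD_d$ are $O(\varrho^\sigma)$, their gradients are $O(\varrho^{\sigma-1})$, and $\{\varrho<\eps\}$ has weighted measure $O(\eps^{2-\sigma})$. Cutting off at $\varrho\approx\eps$ therefore costs energy $O(\eps^\sigma)$, and $\DD_d\subset\V_0$.

The generators of $\DD_d$ are then eigenfunctions of the form $\int|\nabla_\theta\omega|^2\y$ on $\V_0$, with eigenvalue $\tau(d+\sigma)$ or $\tau(d)$. The second kind occurs only if $\sigma<1$. Eigenfunctions with distinct eigenvalues are orthogonal, and the remaining claims follow.
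\end{proof}

\begin{proposition}\label{sector}
For $\nu\in\NN(\Pi)$ and $\xi\ne0$,
\begin{equation}\label{sec}
\GG_\xi(\nu)\ge\frac{|\xi|}{4((\ell+2)^2+\xi^2)}\,|G_\nu(\ell+i\xi)| .
\end{equation}
If $s\ne\frac12$ and $\nu\ne0$, then $\GG_\xi(\nu)>0$ for every $\xi\in\R$, including $\xi=0$.
\end{proposition}
\begin{proof}
The even and odd parts of $\nu$ belong to $\NN(\Pi)$, and their functions $G$ add up to $G_\nu$. So we may assume that $\nu\ne0$ has the parity of $d_0\in\{0,1\}$, and that $\xi\ge0$. Put $z_0=-(n-2s)/2<0$ and
\[
J:=\bigcup_{d\in\{d_0,\,d_0+2,\,\dots\}}[d,d+\sigma].
\]

\textbf{Step 1.} \emph{We have $G_\nu(z)>0$ for $z\in[z_0,\infty)\setminus J$.} For $z<d_0$ all the terms of the series are nonnegative, and not all vanish. Let $z\in(d+\sigma,d+2)$ with $d\equiv d_0\pmod 2$, and work among functions with the parity of $d_0$. There $A-\tau(z)$ is invertible, and $\omega=(A-\tau(z))^{-1}\nu\neq0$ satisfies $G_\nu(z)=Q_z(\omega)$.

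By Lemma \ref{dir}, $Q_z$ is negative definite on $\DD:=\DD_{d_0}\oplus\DD_{d_0+2}\oplus\dots\oplus\DD_d$. Since $\nu$ annihilates $\DD$, the function $\omega$ is $Q_z$-orthogonal to $\DD$. If $Q_z(\omega)\le0$, then $Q_z\le0$ on a space of dimension $\dim\DD+1$. This is impossible, because $Q_z$ is positive definite on the closed span of $E_{d+2},E_{d+4},\dots$, which has codimension $\dim\DD$.

\textbf{Step 2.} \emph{Proof of \eqref{sec}.} The map $\tau$ sends the quadrant $\Omega=\{\re z>z_0,\ \im z>0\}$ into the upper half-plane. Hence $\arg G_\nu$ is harmonic in $\Omega$, with values in $(0,\pi)$. On the vertical side of $\Omega$ we have $\tau(z)<0$, and so $G_\nu>0$. By Step 1, $\arg G_\nu$ vanishes on $\partial\Omega\setminus J$. The maximum principle for bounded harmonic functions, in which the endpoints of $J$ and $\infty$ may be ignored, gives
\[
\arg G_\nu(\ell+i\xi)\le\int_J\frac{\xi\,dt}{(t-\ell)^2+\xi^2}\qquad(\xi>0).
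\]
The integral does not change if $J$ is replaced by its reflection $J^*=2\ell-J$. Since $\ell$ is an integer,
\[
J\subset d_0+2\Z+[0,\sigma],\qquad J^*\subset d_0+2\Z+[-\sigma,0].
\]
As $\sigma\le1$, the sets $J$ and $J^*$ overlap in a null set, and neither meets $(d_0-2,d_0-1)$. The integral over $\R$ equals $\pi$, so
\[
2\arg G_\nu(\ell+i\xi)\le\pi-\frac\xi{(\ell+2)^2+\xi^2}.
\]
Taking the cosine of the argument proves \eqref{sec}. In particular $\GG_\xi(\nu)>0$ for $\xi\ne0$.

\textbf{Step 3.} \emph{The case $\xi=0$, $\sigma<1$.} If $\nu_\ell\ne0$, then $\xi|G_\nu(\ell+i\xi)|\to|\nu_\ell|^2/b$ as $\xi\downarrow0$, and \eqref{sec} gives $\GG_0(\nu)>0$. If $\nu_\ell=0$, then $G_\nu$ is increasing on $(\ell-1,\ell]$ and, by Step 1, positive on $(\ell-1+\sigma,\ell)$. Hence $\GG_0(\nu)=G_\nu(\ell)>0$.
\end{proof}

\subsection{Coercive sets}
We call a closed set $K\subset\Sp^{n-1}$ \emph{$\ell$-coercive} if there is $c>0$ such that
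\[
\GG_\xi(\nu)\ge c\|\nu\|^2_{\V^*}\qquad\text{for all }\nu\in\NN(K)\text{ and }\xi^2\le\tau(\ell).
\]

\begin{proposition}\label{coer}
Let $\ell\ge1$ be an integer.
\begin{enumerate}
\item If $s<\frac12$, then $\Sp^{n-1}$ is $\ell$-coercive.
\item If $x_0$ is as in Theorem \ref{thm1}, then $Z:=\{p_{x_0}=0\}\cap\Sp^{n-1}$ has an $\ell$-coercive closed neighbourhood in $\Sp^{n-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), put $Z=\Sp^{n-1}$. In both cases $\GG_\xi(\nu)>0$ for all $\xi$ and all $\nu\in\NN(Z)\setminus\{0\}$. Indeed, in case (1) this is Proposition \ref{sector}. In case (2), Lemma \ref{remov} below gives $\NN(Z)=\{0\}$ if $s\le\frac12$. If $s>\frac12$ it gives $\NN(Z)\subset\NN(\Pi)$, and Proposition \ref{sector} applies again.

Suppose that no closed neighbourhood of $Z$ is $\ell$-coercive. Then there are $\xi_i\to\xi$ and $\nu_i\rightharpoonup\nu$, with $\|\nu_i\|_{\V^*}=1$ and $\nu_i$ supported within $1/i$ of $Z$, such that $\limsup\GG_{\xi_i}(\nu_i)\le0$. We have $\nu\in\NN(Z)$. The finitely many terms with $d<\ell$ converge and the others are nonnegative, so $\GG_\xi(\nu)\le0$ by Fatou's lemma. Hence $\nu=0$. The terms with $d<\ell$ then tend to zero, and \eqref{coef} gives $\liminf\GG_{\xi_i}(\nu_i)>0$, a contradiction.
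\end{proof}

\section{Three-ball inequalities}\label{s:three}

\subsection{Cylindrical coordinates}
Let $w$ satisfy the sign condition in $B_1$, and put $\omega(t,\theta)=\ee^{\ell t}w(\ee^{-t}\theta)$ for $t>0$. Testing the equation with $\ee^{(\ell+n-2s)t}\zeta(t,\theta)$, we find
\[
\LL\omega:=-\omega''+b\omega'+(A-\tau(\ell))\omega=\nu+g .
\]
Here $'=\partial_t$, the transformed reaction is still called $\nu$, and $g$ comes from the data. Let $\X=H^1(\R\times\partial B_1)$. On functions of $\X$ supported in $|t-i|\le1$, with $i\geq 1$, the functional $g$ has norm at most $C\ee^{\ell i}[F,f]_{\ee^{1-i}}$. We write $\|\cdot\|$ for the norm of $L^2(\R\times\partial B_1)$, and
\[
\EE(\psi):=\int_\R\big(|\psi'|^2+Q_\ell(\psi)\big)dt,\qquad\text{so that}\qquad\|\psi\|_\X^2=\EE(\psi)+(1+\tau(\ell))\|\psi\|^2 .
\]
For smooth $\Phi(t)$ with $\Phi\omega$ compactly supported, we have
\begin{align}
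\LL(\Phi\omega)&=\Phi\nu+\Phi g-2(\Phi'\omega)'+(\Phi''+b\Phi')\omega,\label{E2}\\
\EE(\Phi\omega)&\le\langle g,\Phi^2\omega\rangle+\int(\Phi'^2+b\Phi\Phi')|\omega|^2dt.\label{E1}
\end{align}
The second line follows by testing with $\Phi^2\omega$ and using $\langle\nu,\Phi^2\omega\rangle\le0$.

\begin{lemma}[Carleman inequalities]\label{carl}
Let $\psi\in\X$ satisfy $\LL\psi=\nu+g$, with $\nu,g\in\X^*$ and $\operatorname{supp}\nu\subset\R\times K$.
\begin{enumerate}
\item If $K$ is $\ell$-coercive, then $\EE(\psi)\ge-C\|g\|_{\X^*}^2$.
\item If $s=\frac12$ and $K=\Sp^{n-1}$, then $\EE(\psi)\ge c\|\psi'\|^2-C\|g\|_{\X^*}(\|\psi\|_\X+\|g\|_{\X^*})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the unitary Fourier transform in $t$, with $\partial_t\mapsto-i\xi$. For almost every $\xi$ we have $\hat\nu(\xi)\in\NN(K)$ and $(A-\tau(\ell+i\xi))\hat\psi=\hat\nu+\hat g$. Moreover
\[
\EE(\psi)=\int\big(\xi^2|\hat\psi|^2+Q_\ell(\hat\psi)\big)d\xi .
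\]
The integrand is at least $(\xi^2-\tau(\ell))|\hat\psi|^2$, which suffices for $\xi^2\ge\tau(\ell)$ in (1) and for $\xi^2\ge2\tau(\ell)$ in (2). On the remaining bounded range, $\int\|\hat g\|_{\V^*}^2d\xi\le C\|g\|^2_{\X^*}$.

(1) By \eqref{reim}, \eqref{coef} and coercivity, the integrand is
\[
\GG_\xi(\hat\nu+\hat g)\ge c\|\hat\nu\|^2_{\V^*}-C\|\hat\nu\|_{\V^*}\|\hat g\|_{\V^*}-C\|\hat g\|_{\V^*}^2\ge-C\|\hat g\|^2_{\V^*}.
\]

(2) No nonzero element of $E_\ell$ vanishes on the equator, so the projection $\NN(\Sp^{n-1})\to E_\ell$ is onto. Choose $\nu_1\in\NN(\Sp^{n-1})$ with $(\hat g+\nu_1)_\ell=0$ and $\|\nu_1\|_{\V^*}\le C\|\hat g\|_{\V^*}$. Then
\[
\psi_1:=(A-\tau(\ell+i\xi))^{-1}(\hat g+\nu_1)\qquad\text{satisfies}\qquad\|\psi_1\|_\V\le C\|\hat g\|_{\V^*},
\]
uniformly for $0<\xi^2\le2\tau(\ell)$. The remainder $\psi_2=\hat\psi-\psi_1$ has right-hand side $\hat\nu-\nu_1\in\NN(\Sp^{n-1})$. By \eqref{reim} and \eqref{sec}, $\xi^2|\psi_2|^2+Q_\ell(\psi_2)\ge c\xi^2|\psi_2|^2$. Substituting $\psi_2=\hat\psi-\psi_1$ and integrating gives the claim.
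\end{proof}

\subsection{The inequalities}
\begin{proposition}\label{three}
Let $K$ be $\ell$-coercive. There are $C,\eps>0$, depending only on $n,s,\ell,K$, with the following property. Suppose that $w$ satisfies the sign condition in $B_{\rho_0}$ with data $(F,f)$, and that its reaction is supported in the closed cone over $K$. Then, for $0<\rho_1\le\rho\le\rho_0$,
\begin{equation}\label{3b}
\frac{\|w\|_\rho}{\rho^\ell}\le C\left(\frac{\|w\|_{\rho_0}}{\rho_0^\ell}+\Big(\frac{\rho_1}\rho\Big)^\eps\frac{\|w\|_{\rho_1}}{\rho_1^\ell}+\int_0^{\rho_0}\frac{[F,f]_t}{t^{\ell+1}}\,dt\right).
\end{equation}
In particular, if $\|w\|_\rho=O(\rho^\ell)$ as $\rho\to0$, then \eqref{3b} holds without the middle term.
\end{proposition}
\begin{proof}
By scaling, take $\rho_0=1$. We may assume $\rho\le\ee^{-4}$ and $\rho_1=\ee^{-t_1}$ with $t_1\in\mathbb N$. Let $\chi(t)$ be a cut-off equal to $1$ on $[3,t_1]$ and supported in $(2,t_1+1)$. We replace $\omega$ by $\chi\omega$ and $\nu$ by $\chi\nu$, and we put the other terms of \eqref{E2} into $g$. The sign condition is preserved, and $\omega$ now has compact support.

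For $i\in\Z$, let $m_i$ be the $L^2$ norm of $\omega$ on $i<t<i+1$. Let $g_{(i)}$ be the norm of $g$ on functions supported in $|t-i|\le1$. For $T\in\Z$ and $\eps\le\frac12$, set
\[
\phi_T(t):=\frac1{1+\ee^{\eps(t-T)}},\qquad I_T:=\sum_i\phi_T(i)g_{(i)},\qquad M_T:=\max_i\phi_T(i)m_i .
\]

\textbf{Step 1.} Write $\phi=\phi_T$. Then $\phi'=-\eps\phi(1-\phi)$ and $|\phi''|\le\eps|\phi'|$. Lemma \ref{carl}(1), \eqref{E2} and \eqref{E1} give
\[
-C\|\phi g\|_{\X^*}^2-C\int\phi'^2|\omega|^2\le\EE(\phi\omega)\le\langle g,\phi^2\omega\rangle+\int\big(\phi'^2-b\phi|\phi'|\big)|\omega|^2 .
\]
Since $\phi'^2\le\eps\phi|\phi'|$, we can fix $\eps$ so small that
\[
\frac b2\int\phi|\phi'|\,|\omega|^2\le C\|\phi g\|^2_{\X^*}+|\langle g,\phi^2\omega\rangle| .
\]
By \eqref{E1} with a cut-off as $\Phi$, the $H^1$ norm of $\omega$ on $|t-i|<1$ is at most $C\sum_{|i'-i|\le2}(m_{i'}+g_{(i')})$. Using a partition of unity in $t$, the right-hand side above is therefore at most $CI_T(I_T+M_T)$. As $|\phi'|\ge\eps\phi/2$ for $t\ge T$, we obtain
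\begin{equation}\label{mi}
\phi_T(i)^2m_i^2\le CI_T(I_T+M_T)\qquad\text{for }i\ge T .
\end{equation}

\textbf{Step 2.} For $i<T$, apply \eqref{mi} with $i$ in place of $T$. Since $\phi_i(i)=\frac12$ and $\phi_i\le\phi_T$, we get
\[
m_i^2\le CI_i(I_i+M_i)\le CI_T(I_T+M_T).
\]
Hence $M_T^2\le CI_T(I_T+M_T)$, and so $m_T\le2M_T\le CI_T$. The terms of $g$ produced by $\chi$ are supported in $[2,3]\cup[t_1,t_1+1]$, and by \eqref{E2} they are controlled by the $L^2$ norm of the original $\omega$ there. Thus, for $3\le T<t_1$,
\begin{equation}\label{mT}
m_T\le C\Big(\|w\|_1+\ee^{-\eps(t_1-T)}\rho_1^{-\ell}\|w\|_{\rho_1}+\int_0^1[F,f]_t\,t^{-\ell-1}dt\Big).
\end{equation}

\textbf{Step 3.} Let $t_*=-\log\rho$. Splitting $B_\rho$ into annuli and $B_{\rho_1}$, and using $\ell\ge1$, we find
\[
\rho^{-\ell}\|w\|_\rho\le C\sum_{\lfloor t_*\rfloor\le T<t_1}\ee^{-(T-t_*)}m_T+C\,\frac{\rho_1}\rho\,\rho_1^{-\ell}\|w\|_{\rho_1}.
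\]
Together with \eqref{mT}, this gives \eqref{3b}. For the last claim, let $\rho_1\to0$.
\end{proof}

For $s=\frac12$ we also need a version with no restriction on the support of the reaction.

\begin{proposition}\label{threeb}
Let $s=\frac12$. Suppose that $w$ satisfies the sign condition in $B_{\rho_0}$ with zero data, and that
\begin{equation}\label{P}
\int_{B_\rho\setminus B_{\rho/\ee}}w^2\le C_0\int_{B_\rho\setminus B_{\rho/\ee}}(X\cdot\nabla w-\ell w)^2\qquad\text{for all }\rho\le\rho_0 .
\end{equation}
Then \eqref{3b} holds with $F=0$, $f=0$, and with $C,\eps$ depending only on $n,\ell,C_0$.
\end{proposition}
\begin{proof}
Take $\rho_0$, $t_1$ and $\chi$ as before, but do not cut off $\omega$. For $3\le T<t_1$, set
\[
\phi(t):=\frac1{\cosh(\eps(t-T))},\qquad\psi:=\chi\phi\,\omega,\qquad I:=\|w\|_1+\ee^{-\eps(t_1-T)}\rho_1^{-\ell}\|w\|_{\rho_1}.
\]
We have $|\phi'|,|\phi''|\le\eps\phi$, and the $L^2$ norm of $\phi\omega$ on $[2,3]\cup[t_1,t_1+1]$ is at most $CI$. By \eqref{E1},
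\[
\EE(\psi)\le C\eps\|\psi\|^2+CI^2,\qquad\text{hence}\qquad\|\psi\|_\X\le C(\|\psi\|+I).
\]
By \eqref{E2}, $\LL\psi=\chi\phi\nu+g$ with $\|g\|_{\X^*}\le C\eps\|\psi\|+CI$. Lemma \ref{carl}(2) then gives
\[
\|\psi'\|^2\le C\eps\|\psi\|^2+CI\|\psi\|+CI^2 .
\]
On the other hand, \eqref{P} says that $\int_i^{i+1}|\omega|^2\le C\int_i^{i+1}|\omega'|^2$. Summing over $3\le i<t_1$ with weights $\phi(i)^2$, we get
\[
\|\psi\|^2\le C\|\psi'\|^2+C\eps^2\|\psi\|^2+CI^2 .
\]
For small $\eps$ it follows that $\|\psi\|\le CI$. This gives \eqref{mT}, and we conclude as in Step 3 above.
\end{proof}

\section{Regularity of $\Gamma_{2m}(u)$}\label{s:sing}

\subsection{Proof of Theorem \ref{thm1}}
\textbf{Step 1.} \emph{The contact set lies in a coercive cone.} By Proposition \ref{coer}, the set $Z=\{p_{x_0}=0\}\cap\Sp^{n-1}$ has a closed neighbourhood $K$ that is $\ell$-coercive for both $\ell=2m$ and $\ell=2m-1$. We claim that, for small $\rho_0$ and all $x\in\Gamma_{2m}(u)\cap B'_{\rho_0}(x_0)$, the set $(\Lambda(u)-x)\cap B'_{\rho_0}$ lies in the cone over $K$.

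If not, there are $x_i\to x_0$ in $\Gamma_{2m}(u)$, $\rho_i\to0$ and $\theta_i\in\Sp^{n-1}\setminus K$ with $u^{x_i}(\rho_i\theta_i)=0$. Apply (K2) to the compact set $\{x_i\}_i\cup\{x_0\}$. We get $p_{x_0}(\theta_i)\to0$, which is impossible since $K$ is a neighbourhood of $Z$.

From now on $x_1\ne x_2$ are points of $S:=\Gamma_{2m}(u)\cap B'_{\rho_*}(x_0)$, where $\rho_*$ is a small multiple of $\rho_0$. We write $h=x_2-x_1=re$ with $|e|=1$, and $v=u^{x_1}$. Constants do not depend on $x_1,x_2$.

\textbf{Step 2.} \emph{Comparison of the blow-ups.} Consider the polynomial
\[
P:=q^{x_2}-q^{x_1}(\cdot+h)=R^{x_1}(\cdot+h)-R^{x_2}.
\]
By \eqref{eqv}, $|P|\le Cr^{k+\gamma}$ in $B'_{2r}$. By scaling and equivalence of norms on polynomials of degree at most $k$,
\[
|P|+|\widetilde P|+r|\nabla P|+r|\nabla\widetilde P|\le Cr^{k+\gamma}\quad\text{in }B_{2r}.
\]
The extension commutes with translations, so $v(\cdot+h)=u^{x_2}+\widetilde P-P$. Let $\chi$ be a radial cut-off, equal to $1$ in $B_r$ and supported in $B_{2r}$, with $|\nabla\chi|\le C/r$. Define
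\[
w:=v(\cdot+h)-v-\chi(\widetilde P-P).
\]
Then $w=u^{x_2}-u^{x_1}$ in $B_r$. The last term of $w$ vanishes on $\{y=0\}$. By Lemma \ref{sign}, $w$ therefore satisfies the sign condition, with reaction $\mu(x_2+\cdot)-\mu(x_1+\cdot)$ and data
\[
F=\nabla\big(R^{x_1}(\cdot+h)-R^{x_1}-\chi P\big)+\widetilde P\,\nabla\chi,\qquad f=\nabla\chi\cdot\nabla\widetilde P .
\]
We bound the data in three regions, using \eqref{eqv}.
\begin{itemize}
\item In $B_r$: $F=\nabla(R^{x_2}-R^{x_1})$, so $|F|\le C|X|^{k+\gamma-1}$, and $f=0$.
\item In $B_{2r}\setminus B_r$: $|F|+r|f|\le Cr^{k+\gamma-1}$.
\item Outside $B_{2r}$: $|F|\le Cr|X|^{k+\gamma-2}$, and $f=0$.
\end{itemize}
Hence $[F,f]_t\le C\min\{t,r\}\,t^{k+\gamma-1}$, and
\[
\int_0^{\rho_0}\frac{[F,f]_t}{t^{2m+1}}\,dt\le C\int_0^{\rho_0}\min\{t,r\}\,t^{k+\gamma-2m-2}\,dt\le Cr^\alpha .
\]
Also $\|w\|_{\rho_0}\le Cr$ by (K1), and $\|w\|_\rho=O(\rho^{2m})$ by \eqref{blow}. By Step 1, the reaction is supported in the cone over $K$. Proposition \ref{three} with $\ell=2m$ gives
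\begin{equation}\label{wbound}
\|w\|_\rho\le Cr^\alpha\rho^{2m}\qquad\text{for all }0<\rho\le\rho_0 .
\end{equation}
Dividing by $\rho^{2m}$ and letting $\rho\to0$, we obtain $\|p_{x_2}-p_{x_1}\|_1\le Cr^\alpha$. This proves (1).

\textbf{Step 3.} \emph{Secants are close to the spine.} Since $k+\gamma\ge2m+\alpha$, \eqref{wbound} gives $\|v(\cdot+h)-v\|_\rho\le Cr^\alpha\rho^{2m}$ for $r\le\rho\le\rho_0$. By Lemma \ref{secant},
\[
\|\partial_ev\|_r\le Cr^{2m-1+\alpha}.
\]
The function $\partial_ev$ satisfies the sign condition, with $[F,0]_t\le Ct^{2m-1+\alpha}$ and with reaction supported in the cone over $K$. By (K2), $\rho^{1-2m}\|\partial_ev\|_\rho\to\|\partial_ep_{x_1}\|_1$ as $\rho\to0$. Proposition \ref{three}, applied in $B_r$ with $\ell=2m-1$, gives
\begin{equation}\label{dep}
\|\partial_ep_{x_1}\|_1\le Cr^\alpha .
\end{equation}

\textbf{Step 4.} \emph{Whitney extension.} We now argue as in \cite{GP09}. For $x\in S$, let $P_x(z):=p_x(z-x,0)$, $z\in\R^n$. We claim that
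\[
|D^\beta(P_{x_2}-P_{x_1})(x_2)|\le Cr^{2m+\alpha-|\beta|}\qquad\text{for }|\beta|\le2m .
\]
For $|\beta|=2m$ this is (1). For $|\beta|<2m$ we have $D^\beta P_{x_2}(x_2)=0$, while Euler's identity and \eqref{dep} give
\[
(2m-|\beta|)\,|D^\beta p_{x_1}(h,0)|=r\,|D^\beta\partial_ep_{x_1}(h,0)|\le Cr^{2m+\alpha-|\beta|}.
\]
The jets $P_x$ extend to $\overline S$ by continuity. By Whitney's theorem, there is a function $\Psi\in C^{2m,\alpha}(\R^n)$ whose Taylor polynomial of degree $2m$ at each $x\in S$ is $P_x$. The $C^{1,\alpha}$ map $(D^\beta\Psi)_{|\beta|=2m-1}$ vanishes on $S$, and the kernel of its differential at $x_0$ is $T(p_{x_0})$. Choose $n-\dim T(p_{x_0})$ of its components with independent differentials at $x_0$. The implicit function theorem gives (2). \qed

\subsection{Proof of Proposition \ref{sharp}}
Let $\vf\le0$ be compactly supported, with $\vf=-f$ near the origin. Then $u\equiv0$ is a solution, and near the origin its contact set is $\{f=0\}$. Suppose that $f$ vanishes to order exactly $2m$ at $x$. Then $x\in\Gamma_{2m}(u)$, and $p_x(\cdot,0)$ is the Taylor term of degree $2m$ of $f$ at $x$.

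If $2m<k$, take $f=(1+x_1)x_n^{2m}$. On $\{x_n=0\}$ we get $p_x(z,0)=(1+x_1)z_n^{2m}$, so no modulus better than Lipschitz is possible.

If $2m=k$ and $1\le j\le n-1$, take
\[
f=\psi^{2m}+\sum_{j<i<n}x_i^{2m},\qquad\psi(x):=x_n-|x|^{1+\gamma}.
\]
The binomial expansion writes $\psi^{2m}$ as $x_n^{2m}$ plus functions that are smooth off the origin and homogeneous of degree at least $2m+\gamma$. Hence $f\in C^{2m,\gamma}_{loc}$. Near the origin, $\{f=0\}$ is a graph over $(x_1,\dots,x_j)$, on which $x_n=|x|^{1+\gamma}$. At its points,
\[
p_x(z,0)=(\nabla\psi(x)\cdot z)^{2m}+\sum_{j<i<n}z_i^{2m}.
\]
Thus the graph equals $\Gamma^j_{2m}(u)$ near $0$, and \eqref{H} holds. The graph is not of class $C^{1,\gamma'}$ for any $\gamma'>\gamma$, and every $j$-dimensional manifold that contains it coincides with it near $0$. Finally, $|\partial_1\psi(x)|\approx|x|^\gamma$ along its intersection with the $(x_1,x_n)$-plane, so $\|p_x-p_0\|_{L^\infty(B_1)}\ge c|x|^\gamma$ there. \qed

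\section{Structure of the whole free boundary}\label{s:all}
In this section $\vf\equiv0$ and $s\le\frac12$.

\subsection{Non-integer frequencies for $s=\frac12$}
\begin{lemma}\label{nonres}
Let $s=\frac12$, let $\lambda>1$ be a non-integer, and put $\ell=\lfloor\lambda\rfloor$. There are $\delta,C_0>0$ with the following property. If $u_1,u_2$ are nonzero solutions in $B_{2\rho_0}$, and $|N(\rho,u_i)-\lambda|<\delta$ for $0<\rho<2\rho_0$ and $i=1,2$, then $w=u_1-u_2$ and $w=\partial_eu_1$, $e\in\R^n$, satisfy \eqref{P}.
\end{lemma}
\begin{proof}
By scaling, it suffices to consider $\rho=\rho_0=1$. Let $\mathcal A=B_1\setminus\overline{B_{1/\ee}}$. Suppose that the claim fails along solutions $u_{1,i},u_{2,i}$ with $\delta_i\to0$; in the case $w_i=\partial_{e_i}u_{1,i}$ we take $u_{2,i}=u_{1,i}$. We may assume
\[
\|w_i\|_{L^2(\mathcal A)}=1,\qquad\|X\cdot\nabla w_i-\ell w_i\|_{L^2(\mathcal A)}\to0 .
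\]
By Caccioppoli's inequality, a subsequence converges weakly in $H^1_{loc}(\mathcal A)$ to an $\ell$-homogeneous function $\bar w$. The bound on the radial derivative makes the convergence strong in $L^2(\mathcal A)$, so $\bar w\ne0$. The sign condition passes to the limit. Hence $\omega=\bar w|_{\partial B_1}\in\V$ satisfies
\[
(A-\tau(\ell))\omega\in\NN(\Sp^{n-1}),\qquad Q_\ell(\omega)\le0 .
\]

\textbf{Step 1.} Let $\DD=\DD_0\oplus\dots\oplus\DD_{\ell-1}$, as in Lemma \ref{dir} with $\sigma=1$. Then $Q_\ell\le0$ on $\DD$, the function $\omega$ is $Q_\ell$-orthogonal to $\DD$, and $E_\ell$ is the kernel of $Q_\ell$. So $Q_\ell\le0$ on $\DD+E_\ell+\R\omega$. But $\DD\cap E_\ell=\{0\}$, and $Q_\ell$ is positive definite on a subspace of codimension $\dim\DD+\dim E_\ell$. It follows that $\omega\in\DD+E_\ell$. In particular, $\bar w$ agrees on $\{y=0\}$ with a polynomial.

\textbf{Step 2.} Divide $u_{1,i}$ and $u_{2,i}$ by the larger of their norms in $L^2(B_2)$. By (K3), along a subsequence they converge, locally in $C^1$ on $\{y\ge0\}$, to $\lambda$-homogeneous solutions $U_1,U_2$. These are not both zero, because bounded frequency implies doubling. In $\mathcal A$, the difference $U_1-U_2$ is a multiple of $\bar w$. As $\lambda\ne\ell$, this forces $U_1=U_2=:U\ne0$.

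Since $\lambda$ is not an integer, neither $U$ nor its odd reflection is harmonic. Hence $\mathcal A\cap\{y=0\}$ contains a closed $n$-dimensional disc $O_1$ on which $\partial_yU(\cdot,0^+)<0$, and one $O_2$ on which $U>0$. For large $i$, both solutions vanish on $O_1$ and are positive on $O_2$. Therefore $\bar w=0$ on $O_1$, and $\bar w$ is harmonic across the interior of $O_2$.

By Step 1, $\bar w$ then vanishes on all of $\mathcal A\cap\{y=0\}$. Being even, it has zero Cauchy data on $O_2$. Unique continuation gives $\bar w\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\textbf{Step 1.} \emph{Reduction.} If $s<\frac12$, the points of frequency at most $\bar\lambda$ are covered by finitely many sets
\[
\Gamma^*=\{x\in\Gamma(u):\ell\le\lambda_x<\ell+1\},\qquad\ell\ge1 .
\]
Let $s=\frac12$. The points of even frequency are covered by Theorem \ref{thm1}. Those of odd frequency are covered by \cite[Theorem 1.2]{SY23}: there the blow-up is unique, and the points whose spine has dimension $j$ lie locally on a $j$-dimensional $C^{1,\alpha}$ manifold, with $\alpha$ depending only on $n$ and the frequency. Each integer is isolated in the set of all possible frequencies \cite[Theorem 4.1]{SY22}. By compactness, the remaining points of frequency at most $\bar\lambda$ are covered by finitely many sets
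\[
\Gamma^*=\{x\in\Gamma(u):|\lambda_x-\lambda|<\delta\},
\]
with $\lambda,\ell,\delta$ as in Lemma \ref{nonres} and $(\lambda-\delta,\lambda+\delta)\subset(\ell,\ell+1)$. The parameters of these sets depend only on $n$ and $\bar\lambda$.

In either case, fix one set $\Gamma^*$. For $x\in\Gamma^*$ and $e\in\R^n$, define
\[
\Theta_x(e,\rho):=\rho^{-\ell}\|\partial_eu(x+\cdot)\|_\rho,\qquad T_x:=\Big\{e\in\R^n:\limsup_{\rho\to0}\Theta_x(e,\rho)<\infty\Big\}.
\]
The function $\Theta_x(\cdot,\rho)$ is a seminorm, so $T_x$ is a linear space. Since $\lambda_x<\ell+1$, (K3) shows that $\rho\|\partial_eu(x+\cdot)\|_\rho/\|u(x+\cdot)\|_\rho\to0$ for $e\in T_x$. Thus $T_x\subset T(U)$ for every blow-up $U$ at $x$, and $\dim T_x\le j$ on $\Sigma^j(u)\cap\Gamma^*$. By Lindel\"of's property, it suffices to show that each set
\[
S_j:=\{x\in\Gamma^*:\dim T_x=j\}
\]
is locally contained in a $j$-dimensional $C^{1,\eps}$ manifold, where $\eps$ is the exponent in \eqref{3b}.

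\textbf{Step 2.} \emph{Upper bounds.} Fix $x_0\in S_j$ and a small $\rho_0$. For $x,x'\in\Gamma^*$ near $x_0$, inequality \eqref{3b} holds with zero data for $u(x'+\cdot)-u(x+\cdot)$ and for $\partial_eu(x+\cdot)$. For $s<\frac12$ this follows from Propositions \ref{coer}(1) and \ref{three}. For $s=\frac12$ it follows from Lemma \ref{nonres} and Proposition \ref{threeb}; the hypothesis of the lemma holds for small $\rho_0$, because the frequency is monotone in $\rho$ and continuous in the centre. In particular,
\begin{equation}\label{dich}
\Theta_x(e,\rho)\le C_1|e|+C_1(\rho_1/\rho)^\eps\,\Theta_x(e,\rho_1)\qquad(0<\rho_1\le\rho\le\rho_0).
\end{equation}
Letting $\rho_1\to0$ gives $\Theta_x(e,\rho)\le C_1|e|$ for $e\in T_x$.

Let $r=|x-x'|$ be small. Both points have frequency at least $\ell$, so \eqref{3b} gives
\[
\|u(x'+\cdot)-u(x+\cdot)\|_\rho\le Cr\rho^\ell\qquad(0<\rho\le\rho_0).
\]
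We deduce that
\begin{equation}\label{fast}
\Theta_x(e,r)\le C\qquad\text{if }e=\frac{x'-x}r,\ \text{ or if }e\in T_{x'}\text{ and }|e|=1 .
\end{equation}
The first case is Lemma \ref{secant} with $\alpha=1$. The second follows from $\Theta_x(e,r)\le C\Theta_{x'}(e,2r)$.

\textbf{Step 3.} \emph{Lower bounds.} For each unit vector $\zeta\in T_{x_0}^\perp$ there is $\rho\le\rho_0$ with $\Theta_{x_0}(\zeta,\rho)>C_1+1$. By (K1), this inequality persists for nearby $x$ and $\zeta$. From \eqref{dich} and compactness of the unit sphere of $T_{x_0}^\perp$, we get
\[
\Theta_x(\zeta,\rho_1)\ge c\,\rho_1^{-\eps}|\zeta|\qquad\text{for all }\zeta\in T_{x_0}^\perp,
\]
whenever $x\in\Gamma^*$ is close to $x_0$ and $\rho_1$ is small. For such $x\in S_j$, it follows that $\R^n=T_x\oplus T_{x_0}^\perp$.

Write a unit vector $e$ as $e=e_0+\zeta$, with $e_0\in T_x$ and $\zeta\in T_{x_0}^\perp$. Then
\[
c\,r^{-\eps}|\zeta|\le\Theta_x(e,r)+\Theta_x(e_0,r)\le\Theta_x(e,r)+C_1(1+|\zeta|).
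\]
For small $r$, this gives $\dist(e,T_x)\le Cr^\eps(1+\Theta_x(e,r))$. By \eqref{fast}, for $x,x'\in S_j$ near $x_0$,
\[
\dist(x'-x,T_x)\le C|x-x'|^{1+\eps},\qquad\sup_{e\in T_{x'},\,|e|\le1}\dist(e,T_x)\le C|x-x'|^\eps .
\]

\textbf{Step 4.} \emph{Conclusion.} Near $x_0$, the second estimate shows that $T_x$ is the graph of a small linear map $T_{x_0}\to T_{x_0}^\perp$, which is $\eps$-H\"older in $x$. The first shows that $S_j$ is the graph of a function on a subset of $T_{x_0}$, and that this function and these linear maps form a $C^{1,\eps}$ Whitney field. Whitney's theorem gives the required manifold.

The last assertion of Theorem \ref{thm2} follows because $\lambda_x$ is upper semicontinuous, hence bounded on compact sets. \qed

\appendix
\section{Removable sets}
\begin{lemma}\label{remov}
Let $p\not\equiv0$ be a homogeneous polynomial on $\R^n$, and let $Z=\{p=0\}\cap\Sp^{n-1}$.
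\begin{enumerate}
\item If $s\le\frac12$, then $\NN(Z)=\{0\}$.
\item If $\Pi$ is a linear hyperplane and $\dim(\{p=0\}\setminus\Pi)\le n-2$, then $\NN(Z)\subset\NN(\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=Z$ and $\kappa=1$ in case (1), and $Y=\overline{Z\setminus\Pi}$ and $\kappa=2$ in case (2). Then $Y$ is a compact semialgebraic set of dimension at most $n-1-\kappa$. It is therefore covered by $C\eps^{-(n-1-\kappa)}$ balls of radius $\eps$ \cite[Chapter 5]{YC04}. Its $2\eps$-neighbourhood in $\partial B_1$ has weighted measure at most $C\eps^{\kappa+2-2s}$.

Let $\eta_\eps$ equal $1$ within distance $\eps$ of $Y$ and $0$ beyond distance $2\eps$, with $|\nabla\eta_\eps|\le1/\eps$. Since $\kappa\ge2s$, these functions are bounded in $\V$, and they tend weakly to $0$. Let $\nu\in\NN(Z)$ and let $\zeta$ be smooth; in case (2), assume that $\zeta$ vanishes near $\Pi$. Then $(1-\eta_\eps)\zeta$ vanishes near $Z$, so $\langle\nu,\zeta\rangle=\langle\nu,\eta_\eps\zeta\rangle\to0$.
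\end{proof}

\end{document}
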